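\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,slashed}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\slashed D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\Rea}{Re}
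\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title[Coupled Dirac-harmonic maps in arbitrary genus]{Coupled Dirac-harmonic maps from surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a closed Riemannian spin surface of genus $\gamma$, and let
$N$ be a closed oriented Riemannian surface of positive genus. Assume
that the curvature $K$ of $N$ does not vanish identically along any
contractible closed geodesic. This holds whenever $K\leq0$, and for an
open dense set of metrics. We prove that a homotopy class $\ff$ contains
a coupled Dirac-harmonic map if and only if $K\not\equiv0$ and
$|\deg(\ff)\chi(N)|\leq\gamma-1$, and that it then contains coupled
solutions of arbitrarily large energy. Thus Yang's genus--degree
obstruction is sharp for every conformal structure and spin structure on
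the source. Existence was previously known for $\gamma=1$. When equality
holds in the degree condition, we remove the assumption on $K$, except
for one spin structure on each hyperelliptic source. The solutions are
obtained as saddle points of the energy under an Abel--Jacobi constraint.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We study which homotopy classes of maps between closed oriented surfaces
contain coupled Dirac-harmonic maps, when the source has arbitrary genus
and both metrics and the spin structure are given. Following
\cite{CJLW}, a map $\phi:(M,g)\to(N,h)$ and a section $\Psi$ of
$\Sigma M\otimes_\R\phi^*TN$ form a \emph{Dirac-harmonic pair} if
\begin{equation}\label{eq:DH}
 \tau(\phi)=\cR(\phi,\Psi),\qquad \D^\phi\Psi=0,
\end{equation}
where $\tau$ is the tension field and $\cR$ is the curvature term
\eqref{eq:force}. The pair is \emph{coupled} if $\phi$ is not harmonic.
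We write $\gamma$ for the genus of $M$, $K$ for the Gaussian curvature
of $N$, and $E(\phi)=\frac12\int_M|d\phi|^2$.

The solutions found by index theory \cite{AG} are uncoupled, and Ammann
\cite{Ammann} asked whether a closed domain can carry a coupled one.
Yang \cite[Theorem~5.1]{Yang} proved that a class $\ff\in[M,N]$ can
contain a coupled solution only if
\begin{equation}\label{eq:degree}
 |\deg(\ff)\,\chi(N)|\leq\gamma-1;
\end{equation}
see also \cite{CJSZ}. Ammann's question was answered by B\'ek\'esi
\cite{Bekesi}, on products with a circle, and by Jost and Zhu
\cite{JZcurves}, on tori.

The closest earlier result is that of Jost and Zhu \cite{JZ}. For
$\gamma=1$ they show that every nontrivial class into a nonflat surface
of positive genus contains coupled solutions of unbounded energy.
Together with \cite{JZcurves}, this settles the problem for torus
sources. We know of no earlier existence theorem for general sources of
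genus at least two.

We treat every genus, under the following condition on the target metric:
\begin{equation}\label{eq:C}\tag{C}
 \text{$K$ does not vanish identically along any contractible closed geodesic.}
\end{equation}
If $K\leq0$, there are no contractible closed geodesics and \eqref{eq:C}
holds. It also holds for an open dense set of smooth metrics
(Remark~\ref{rem:generic}).

\begin{theorem}[Sources of arbitrary genus]\label{thm:main}
Let $(M,g)$ be a closed Riemannian surface of genus $\gamma\geq1$ with
any spin structure. Let $(N,h)$ be a nonflat closed oriented surface of
positive genus satisfying \eqref{eq:C}. Every class $\ff\in[M,N]$
satisfying \eqref{eq:degree} contains smooth Dirac-harmonic pairs
$(\phi_m,\Psi_m)$ with
\[
 \tau(\phi_m)\not\equiv0,\qquad E(\phi_m)\longrightarrow\infty.
\]
The spinors $\Psi_m$ have no zeros. If $\ff$ is not null-homotopic, then
$\rank d\phi_m=2$ and $K\circ\phi_m\neq0$ on some nonempty open set.
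\end{theorem}

With Yang's theorem, this gives a criterion.

\begin{corollary}[Existence criterion in every genus]\label{cor:criterion}
Let $M$ be a closed Riemannian spin surface of genus $\gamma\geq0$, and
let $N$ be a closed oriented surface of positive genus satisfying
\eqref{eq:C}. A class $\ff\in[M,N]$ contains a coupled Dirac-harmonic
map if and only if
\[
 K\not\equiv0\qquad\text{and}\qquad|\deg(\ff)\,\chi(N)|\leq\gamma-1.
\]
In that case it contains coupled solutions of arbitrarily large energy.
\end{corollary}

In particular, the problem is completely solved for nonpositively curved
target surfaces. For the largest degree allowed by \eqref{eq:degree} we
can almost always dispense with \eqref{eq:C}. Recall that a spin structure
is a holomorphic square root $S$ of the canonical bundle. Call $(M,S)$
\emph{exceptional} if $M$ is hyperelliptic of odd genus and $S$ is the
$\frac{\gamma-1}2$-th power of the hyperelliptic line bundle.

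\begin{theorem}[Extremal degree and arbitrary metrics]\label{thm:extremal}
Let $N$ have genus at least two and any metric, and suppose that
$|\deg(\ff)\chi(N)|=\gamma-1>0$. If $(M,S)$ is not exceptional, then all
conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

Two cases remain open for $\gamma\geq2$: metrics violating \eqref{eq:C}
outside the range of Theorem~\ref{thm:extremal}, and sphere targets.
For $\gamma=1$ both are covered by \cite{JZcurves,JZ}.

We describe the proof. The pullback connection makes $L_\phi=\phi^*TN$ a
holomorphic line bundle. For one orientation of $N$, the bundle
$S\otimes L_\phi$ has degree $k=\gamma-1-|\deg(\ff)\chi(N)|$. We look for
critical points of $E$ among pairs $(\phi,D)$ such that
\[
 D\text{ is an effective divisor of degree }k,\qquad
 S\otimes L_\phi\cong\cO(D).
\]
The Lagrange multiplier is the real part $j$ of a holomorphic one-form.
Varying $\phi$ gives $\tau(\phi)=-KJd\phi(j^\sharp)$. Varying $D$ shows
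that the one-form vanishes on $D$. It therefore factors as a product of
holomorphic sections of $S\otimes L_\phi$ and $S\otimes L_\phi^{-1}$, and
these are the two components of the spinor.

The interpretation of the curvature term as a multiplier for the
connection periods is due to Jost and Zhu \cite{JZcurves,JZ}. On a torus
$D=0$, and they minimize $E$ with the periods fixed at a lattice point.
When $k>0$ the divisor can move, and we use a saddle point argument
instead. The class of $L_\phi$ in the Jacobian lifts to a harmonic
one-form $\cP(\phi)$. We show that the least energy with
$\cP(\phi)=\eta$ is asymptotic to $\|\eta\|^2/2\mu^2$, where $\mu$ is an
isoperimetric constant of $N$. Near a distant lattice point $m\beta+O(1)$,
the energy thus behaves like a multiple of $(\beta,\cP)$. As a function
of $D$, the latter has a nondegenerate saddle when $D$ consists of $k$
simple zeros of $\beta$. We run a min--max in a box around this saddle.
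A second variation argument bounds the multiplier. We then determine the
limit of $j/m$ up to a multiple of $*\beta$. This keeps the solution away
from the boundary of the box and shows that it is not harmonic.
Condition \eqref{eq:C} serves only to ensure that maps of almost least
energy take values in $\{K\neq0\}$ on a set of definite area.

Section~\ref{sec:conventions} fixes notation, and
Section~\ref{sec:spinors} constructs the spinor.
Section~\ref{sec:periods} contains the sharp energy estimates for the
periods. Section~\ref{sec:minmax} carries out the min--max, and
Section~\ref{sec:multiplier} analyzes the multiplier. The theorems are
proved in Section~\ref{sec:existence}.

\section{Conventions and spin structures}\label{sec:conventions}

Surfaces are connected and oriented. Until the proof of
Corollary~\ref{cor:criterion}, we assume that $\gamma\geq1$, that $N$
has positive genus, and that $K\not\equiv0$. We fix a class $\ff$ and a
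smooth map $\phi_0\in\ff$. Integrals over $M$ use the area measure.

\subsection{Curvature}

Let $J$ be rotation by $\pi/2$ on $TN$ and put $\sigma=K\,dA_h$. Then
$\sigma(Y,Y')=Kh(JY,Y')$ and $R(Y,Y')=-\sigma(Y,Y')J$. As in \cite{JZ},
\begin{equation}\label{eq:force}
 h(\cR(\phi,\Psi),Y)=\frac12\sum_{i=1}^2
 \Rea\langle e_i\cdot R(Y,d\phi(e_i))\Psi,\Psi\rangle,
\end{equation}
with Hermitian products linear in the first variable. The system
\eqref{eq:DH} is conformally covariant \cite{CJLW} and does not depend on
the orientation of $N$.

Fix a smooth vector field $V$ on $N$ with finitely many zeros, scaled so
that $|V|\leq1$ and $|KV|\leq1$, and set
\[
 \Theta=K^2|V|^2.
\]

\subsection{Harmonic forms and line bundles}

Let $\cH$ be the space of real harmonic one-forms on $M$, with $L^2$
product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Pointwise products and
norms are $\langle\cdot,\cdot\rangle$ and $|\cdot|$. Let $\Harm$ be the
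orthogonal projection onto $\cH$, and let $\Lambda\subset\cH$ be the
lattice of forms with periods in $2\pi\Z$. For $\beta\in\cH$, the form
$\alpha_\beta=\beta+i{*\beta}$ is holomorphic, and
$\alpha_{*\beta}=-i\alpha_\beta$. If $\beta\neq0$, then
$\langle\zeta,\beta\rangle=|\beta|^2\Rea(\alpha_\zeta/\alpha_\beta)$ for
$\zeta\in\cH$. Hence
\begin{equation}\label{eq:dichotomy}
 \text{either }\zeta\in\R\,{*\beta},\quad\text{or }
 \langle\zeta,\beta\rangle\neq0\text{ almost everywhere}.
\end{equation}

For a real one-form $B$, let $F_B$ be the trivial line bundle with
holomorphic structure $\bar\partial+iB^{0,1}$. By Hodge theory
$F_B\cong F_{\Harm B}$, and $\eta\mapsto F_\eta$ identifies $\cH/\Lambda$
with the Jacobian of $M$. In these terms Abel's theorem reads
\begin{equation}\label{eq:abel}
 \cO(q-p)\cong F_\eta,\qquad\text{where }
 (\eta,\zeta)=\Rea\int_p^q2\pi i\,\alpha_\zeta\quad\text{for all }\zeta\in\cH.
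\end{equation}
We refer to \cite{ACGH} for the classical facts about curves.

Let $\Omega$ be the canonical bundle. The spin structure gives $S$ with
$S^2\cong\Omega$ and $\Sigma M=S\oplus\overline S$; see \cite{Hitchin}.
For smooth $\phi$, let $L_\phi$ be $(\phi^*TN,J)$ with the holomorphic
structure defined by the pullback connection. Its degree is
$\deg(\phi)\chi(N)$.

\section{Divisors and twisted harmonic spinors}\label{sec:spinors}

For $j\in\cH$ consider the equation
\begin{equation}\label{eq:multiplier}
 \tau(\phi)=-K(\phi)\,Jd\phi(j^\sharp).
\end{equation}
The pointwise computation in the next proof is that of
\cite[Proposition~4.1]{JZ}.

\begin{proposition}[Construction of the spinor]\label{prop:spinor}
Let $\phi$ be a smooth solution of \eqref{eq:multiplier}. Suppose that
$S\otimes L_\phi\cong\cO(D)$ for an effective divisor $D$ on which
$\alpha_j$ vanishes. Then there is $\Psi$ such that $(\phi,\Psi)$ is
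Dirac-harmonic. If $D=0$, or if $\alpha_j$ has only simple zeros, then
$\Psi$ has no zeros.
\end{proposition}

\begin{proof}
Take $s_+\in H^0(S\otimes L_\phi)$ with divisor $D$. The quotient
$s_-=\frac i2\alpha_j/s_+$ is a holomorphic section of
$S\otimes L_\phi^{-1}$, and $j=2\Ima(s_+s_-)$. In a local conformal
coordinate $z$ and an oriented orthonormal frame $P_1,P_2$ of $\phi^*TN$,
put $Z=P_1-iP_2$. Then $Z$ spans $L_\phi\subset\phi^*TN\otimes\C$, with
$|Z|^2=2$ and $\nabla Z=iA\otimes Z$ for a real one-form $A$. Write
\[
 s_+=\psi_+\sqrt{dz}\otimes Z,\qquad
 s_-=\overline{\psi_-}\sqrt{dz}\otimes Z^{-1}.
\]
The transition functions of $Z$ have modulus one, so
$(s_+,\overline{s_-})$ defines a section $\Psi$ of
$(S\oplus\overline S)\otimes L_\phi$.

By conformal covariance we may compute in the metric $|dz|^2$. There
$\Psi=\psi\otimes Z$ with $\psi=\binom{\psi_+}{\psi_-}$, and
\[
 e_1\cdot=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
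 e_2\cdot=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
\]
The Dirac equation becomes $(\partial_{\bar z}+iA_{\bar z})\psi_+=0$ and
$(\partial_z+iA_z)\psi_-=0$, which says that $s_\pm$ are holomorphic.
Moreover,
\[
 \langle e_1\cdot\psi,\psi\rangle=2i\Ima(\psi_+\overline{\psi_-}),\qquad
 \langle e_2\cdot\psi,\psi\rangle=2i\Rea(\psi_+\overline{\psi_-}),
\]
that is, $\langle e_l\cdot\psi,\psi\rangle=i\,j(e_l)$. Since
$R(Y,Y')Z=-i\sigma(Y,Y')Z$, formula \eqref{eq:force} gives
\[
 h(\cR(\phi,\Psi),Y)=\sigma(Y,d\phi(j^\sharp))=-Kh(Y,Jd\phi(j^\sharp)).
\]
Thus $\cR(\phi,\Psi)=\tau(\phi)$. A zero of $\Psi$ is a common zero of
$s_+$ and $s_-$, hence a point of $D$ and a multiple zero of $\alpha_j$.
\end{proof}

\section{Curvature area and connection periods}\label{sec:periods}

\subsection{The isoperimetric constant}

The metric $h$ is conformal to a flat or hyperbolic metric. In the first
case $\sigma$ is exact. In the second it differs from a multiple of the
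hyperbolic area form by an exact form. So in both cases
$\sigma=d\vartheta$ on the universal cover $\widetilde N$, with
$\vartheta$ bounded. For a closed Lipschitz curve $c$ in $\widetilde N$,
of length $|c|>0$, put
\[
 \cA(c)=\int_c\vartheta,\qquad
 \mu=\sup_c\frac{|\cA(c)|}{|c|}\in(0,\infty).
\]
Call a positive continuous function $\rho$ on $N$ \emph{admissible} if
$|\cA(c)|\leq\int_c\rho\,ds$ for all such curves. The constant $\mu$ is
admissible.

The number $\mu^2/2$ is a Ma\~n\'e critical value of the magnetic field
$\sigma$, although we do not use this. Minimizing magnetic action over
simple curves, as in the next proof, goes back to Taimanov
\cite{Taimanov}; see also \cite{CMP}.

\begin{lemma}[An improved isoperimetric inequality]\label{lem:weight}
If \eqref{eq:C} holds, then $\rho=\mu-\eps^2+\eps\Theta$ is admissible
for some $\eps>0$.
\end{lemma}

\begin{proof}
Suppose not, and let $\eps$ be small, so that $\rho\geq\mu/2$.

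\emph{A maximizing curve.}
Choose a smooth proper function $\varphi\geq0$ on $\widetilde N$ with
$|d\varphi|\leq1$. For some $0<\eps'\leq\eps$, the weight
$\rho'=\rho+\eps'\varphi$ satisfies
\[
 T:=\sup_c\frac{\cA(c)}{\int_c\rho'}>1.
\]
Numerator and denominator are additive when a curve is split at a double
point. Approximating by polygons with finitely many double points, we
obtain a maximizing sequence of simple curves.

Take $\chi\in C_c^\infty(\widetilde N)$ with
$|(1-\chi)\vartheta|\leq\rho'/2$. A curve with $\cA(c)\geq\int_c\rho'$
must meet the support of $\chi$. Its length is at least some $l_0>0$
independent of $\eps$, because $|\cA(c)|\leq C|c|^2$ for short curves.
If it is simple, Stokes' theorem also gives
\[
 \int_c\rho'\leq\cA(c)\leq\int_{\widetilde N}|d(\chi\vartheta)|
 +\frac12\int_c\rho',
\]
so its length is bounded. By the Arzel\`a--Ascoli theorem, $T$ is
attained, and there is a shortest maximizer $c$. This curve is simple,
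since splitting it would produce two shorter maximizers.

The curve $c$ minimizes $T\int\rho'-\cA$. With a small local primitive
of $\sigma$ in place of $\vartheta$, this functional is the length in a
Randers metric. Hence $c$ is smooth, and its geodesic curvature $\kappa$
satisfies
\[
 T\bigl(\rho'\kappa-d\rho'(J\dot c)\bigr)=K,\qquad\text{so}\qquad
 |\kappa|\leq C(|K|+\eps),
\]
with $C$ independent of $\eps$.

\emph{The limit $\eps\to0$.}
From $\int_c\rho'<\cA(c)\leq\mu|c|$ we get $\int_c\Theta\leq\eps|c|$.
Since $\kappa$ is bounded and $|c|\geq l_0$, at most a fraction $C\delta$
of the length of $c$ lies within distance $\delta$ of the zeros of $V$.
Elsewhere $K^2\leq C_\delta\Theta$. It follows that
\[
 \frac1{|c|}\int_c(|K|+|\kappa|)\longrightarrow0\qquad(\eps\to0).
\]
The Gauss--Bonnet formula for the disk bounded by $c$ gives
$\frac\mu2|c|\leq\cA(c)\leq2\pi+\int_c|\kappa|$. Thus $|c|$ stays bounded.
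The projections of these curves to $N$ subconverge in $C^1$ to a
contractible closed geodesic on which $K=0$, contradicting \eqref{eq:C}.
\end{proof}

\begin{remark}[Genericity]\label{rem:generic}
Map a unit vector to the derivatives of orders $0,1,2,3$ of $K$ along its
geodesic. That this map $T^1N\to\R^4$ has no zero is an open condition
on $h$, and it implies \eqref{eq:C}. Let $(x_1,x_2)$ be Fermi coordinates
along a short geodesic $x_2=0$. Conformal changes $e^{2f}h$ with
$f=t\,x_1^ix_2^2$ near the origin, $0\leq i\leq3$, preserve this geodesic
and vary the four derivatives independently. Since $\dim T^1N=3$,
parametric transversality shows that the condition is dense.
\end{remark}

\subsection{The period map}

Let $X$ be the space of $C^1$ maps in $\ff$, with the $C^1$ topology.
For a piecewise $C^1$ path $(\phi^t)_{0\leq t\leq1}$ in $X$, define a
one-form on $M$ by
\[
 B=\int_0^1\sigma(d\phi^t(\,\cdot\,),\partial_t\phi^t)\,dt.
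\]

\begin{lemma}[Period inequality]\label{lem:period}
If $\rho$ is admissible and $\beta\in\cH$, then
\[
 |(B,\beta)|\leq\int_M\rho(\phi^0)|d\phi^0(\beta^\sharp)|
 +\int_M\rho(\phi^1)|d\phi^1(\beta^\sharp)|.
\]
\end{lemma}

\begin{proof}
By homogeneity and density, assume that $*\beta=df$ for a nonconstant
map $f:M\to\R/\Z$. The regular level sets of $f$ consist of closed curves
tangent to $\beta^\sharp$. By the coarea formula it suffices to prove,
for each such curve $\Gamma$, that
\[
 \Bigl|\int_\Gamma B\Bigr|\leq\int_{\phi^0(\Gamma)}\rho\,ds
 +\int_{\phi^1(\Gamma)}\rho\,ds.
\]
Up to sign, the left side is the integral of $\sigma$ over the annulus
swept out by $\phi^t(\Gamma)$. Traverse $\Gamma$ $n$ times and lift the
resulting rectangle to $\widetilde N$. Two of its sides have length
independent of $n$. Apply admissibility to its boundary, divide by $n$,
and let $n\to\infty$.
\end{proof}

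Applying the lemma to the iterates of a closed path shows that
$\Harm B=0$ for closed paths. We may therefore define
\[
 \cP:X\to\cH,\qquad\cP(\phi)=\Harm B\quad
 \text{for any path from $\phi_0$ to $\phi$}.
\]
For tori this is the period map of \cite{JZ}, up to an additive constant.
The lemma gives, for admissible $\rho$ and $\|\beta\|=1$,
\begin{equation}\label{eq:lower}
 |(\cP(\phi),\beta)|\leq\int_M\rho(\phi)|d\phi(\beta^\sharp)|+C,\qquad
 \|\cP(\phi)\|\leq\mu\sqrt{2E(\phi)}+C.
\end{equation}
Along a smooth homotopy, identify the pullback bundles by parallel
transport in $t$. Since $R=-\sigma J$, the pullback connection changes by
$B\otimes J$. Hence
\begin{equation}\label{eq:bundle}
 L_\phi\cong L_{\phi_0}\otimes F_{\cP(\phi)}\qquad\text{for smooth }\phi\in X.
\end{equation}
For uniformly close maps, the geodesic homotopy gives
\begin{equation}\label{eq:continuity}
 \|\cP(\phi)-\cP(\phi')\|\leq C\sup\dist(\phi,\phi')\,
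 \bigl(\|d\phi\|_2+\|d\phi'\|_2\bigr).
\end{equation}

Let $W$ be a $C^1$ field along $\phi$ and put $\phi^t=\exp_\phi(tW)$.
At $t=0$ we have
\begin{align}
 \frac d{dt}(\cP(\phi^t),\zeta)
 &=\int_MKh(Jd\phi(\zeta^\sharp),W),\label{eq:first}\\
 \frac{d^2}{dt^2}(\cP(\phi^t),\zeta)
 &=\int_M\sigma(\nabla_{\zeta^\sharp}W,W)
   +(\nabla_W\sigma)(d\phi(\zeta^\sharp),W).\label{eq:second}
\end{align}
Thus \eqref{eq:multiplier} says that $dE=(j,d\cP)$ at $\phi$. If $|W|$ is
bounded by a fixed constant and $|t|\leq1$, Jacobi field estimates give
$|d\phi^t|+|\nabla\partial_t\phi^t|\leq C(|d\phi|+|\nabla W|)$. With
$N_W=\|d\phi\|_2+\|\nabla W\|_2$, it follows that
\begin{equation}\label{eq:taylor}
 \Bigl|\frac{d^i}{dt^i}E(\phi^t)\Bigr|\leq CN_W^2,\qquad
 \Bigl\|\frac{d^i}{dt^i}\cP(\phi^t)\Bigr\|\leq CN_W,\qquad i=1,2,3.
\end{equation}

\subsection{Maps of almost least energy}

The constant $\mu$ in \eqref{eq:lower} is sharp. The last step of the
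next proof adapts \cite[Lemma~5.1]{JZ}.

\begin{lemma}[Prescribing the periods]\label{lem:section}
For every $\eps>0$ there is a continuous map $\cH\to X$,
$\eta\mapsto\phi^\eta$, with
\[
 \cP(\phi^\eta)=\eta,\qquad
 \sqrt{2E(\phi^\eta)}\leq\frac{1+\eps}\mu\|\eta\|+C_\eps.
\]
\end{lemma}

\begin{proof}
\emph{Insertion in a disk.}
Fix $q\in N$ with $K(q)\neq0$. Suppose that a map equals $q$ on a disk
$U$. Take a smooth map $H:[0,1]\times\R/\Z\to N$ with $H(0,\cdot)=q$,
a function $\chi\in C_c^\infty(U,[0,1])$, and $f\in C^\infty(U)$. Replace
the map on $U$ by $H(\chi,f)$. The homotopy $H(t\chi,f)$ has
\[
 B=G(\chi,f)\,df,\qquad
 G(r,s)=\int_0^r\sigma(\partial_sH,\partial_rH)\,dr.
\]
Write $G=\overline G(r)+\partial_sG_1(r,s)$, with $G_1$ periodic in $s$
and $G_1(0,\cdot)=0$. Then
\begin{equation}\label{eq:insertion}
 \Harm B=\Harm\bigl(\overline G(\chi)\,df-\partial_rG_1(\chi,f)\,d\chi\bigr).
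\end{equation}
The second term is bounded independently of $f$.

\emph{The main term.}
Choose $H$ so that $c=H(1,\cdot)$ has constant speed at most
$(1+\eps/2)|a|/\mu$, where $a=\overline G(1)=\pm\cA(c)\neq0$. Choose disks
$U,U'$ with disjoint closures, and $\chi$ as above, such that
$\{\chi\neq1\}\subset M$ has area at most $\delta$. Start from a smooth
map in $\ff$ equal to $q$ on $U\cup U'$. Perform the insertion on $U$ with
$df=\xi/a$, where $\xi\in\cH$ and $f$ vanishes at a fixed point.
By \eqref{eq:insertion}, the resulting map satisfies
\[
 \|\cP-T\xi\|\leq C_\delta,\qquad
 \sqrt{2E}\leq\Bigl(\frac{1+\eps/2}\mu+C_H\sqrt\delta\Bigr)\|\xi\|+C_\delta.
\]
Here $T$ is linear and $\|T-\mathrm{Id}\|\leq C_H\sqrt\delta$. Take
$\delta$ small and $\xi=T^{-1}\eta$.

\emph{The correction.}
Choose a complex-valued chart centered at $q$ in which $\sigma$ is the
Euclidean area form. Perform a second insertion on $U'$, with
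$H(r,s)=r_0re^{2\pi is}$ for small $r_0$, a cutoff $\chi'\not\equiv0$,
and $df=\xi'\in\cH$. Now $G=-\pi r_0^2r^2$, so $\cP$ changes by exactly
$-\pi r_0^2\Harm(\chi'^2\xi')$. This is a definite, hence invertible,
linear function of $\xi'$. A bounded $\xi'$, depending continuously on
$\eta$, therefore makes $\cP=\eta$ at a bounded cost in energy.
\end{proof}

Fix $\beta\in\cH$ with $\|\beta\|=1$. A sequence $\phi_m\in X$, indexed by
an infinite set of positive integers, is called \emph{optimal} if
\[
 \cP(\phi_m)=m\beta+O(1),\qquad E(\phi_m)\leq(1+o(1))\frac{m^2}{2\mu^2}.
\]

\begin{lemma}[Optimal sequences]\label{lem:optimal}
Every optimal sequence satisfies
\begin{equation}\label{eq:rankone}
 \frac{\mu^2}{m^2}\phi_m^*h\to\beta\otimes\beta\ \text{ in }L^1,\qquad
 \frac\mu m|d\phi_m(\zeta^\sharp)|\to|\langle\zeta,\beta\rangle|
 \ \text{ in }L^2\quad(\zeta\in\cH).
\end{equation}
If \eqref{eq:C} holds, then $\liminf\int_M\Theta(\phi_m)\geq2c_0$ for a
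constant $c_0>0$ independent of the sequence.
\end{lemma}

\begin{proof}
Let $e=\beta^\sharp/|\beta|$ and let $e^\perp$ be its rotation. By
\eqref{eq:lower} with $\rho=\mu$,
\begin{multline*}
 \int_M\Bigl(\frac\mu m|d\phi_m(e)|-|\beta|\Bigr)^2
 +\frac{\mu^2}{m^2}|d\phi_m(e^\perp)|^2\\
 =\frac{2\mu^2}{m^2}E(\phi_m)-\frac{2\mu}m\int_M|d\phi_m(\beta^\sharp)|+1
 \leq o(1).
\end{multline*}
This proves \eqref{eq:rankone}. Now use \eqref{eq:lower} with the weight
of Lemma~\ref{lem:weight} and divide by $m$. By \eqref{eq:rankone},
\[
 \mu\leq\liminf\int_M\bigl(\mu-\eps^2+\eps\Theta(\phi_m)\bigr)|\beta|^2.
\]
Hence $\liminf\int_M\Theta(\phi_m)|\beta|^2\geq\eps$.
\end{proof}

\section{Constrained critical points}\label{sec:minmax}

Let $0\leq k\leq\gamma-1$ and $0<r\leq\frac14$, and put
\[
 Q=\{z=x+iy\in\C^k:\ |x|\leq2r,\ |y|\leq2r\}.
\]
For $k=0$ this is a point. Condition \eqref{eq:C} is not assumed in this
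section.

\begin{proposition}[A saddle point in a box]\label{prop:saddle}
Let $v:Q\to\cH$ be smooth, $b\geq1$, and $c_0>0$. Assume:
\begin{enumerate}
\item[(i)] there is a continuous family $\phi^z\in X$, $z\in Q$, with
$\cP(\phi^z)=v(z)$ and $E(\phi^z)\leq b$;
\item[(ii)] $\int_M\Theta(\phi)\geq c_0$ for every $\phi\in X$ with
$E(\phi)\leq b+3$ and $\dist(\cP(\phi),v(Q))\leq1$.
\end{enumerate}
Then there are $z=x+iy\in Q$, $j\in\cH$, and a smooth solution
$\phi\in\ff$ of \eqref{eq:multiplier} with
\[
 \cP(\phi)=v(z),\qquad E(\phi)\leq b+3,\qquad\|j\|\leq C(c_0)\sqrt b.
\]
At $z$, the function $q=(j,v(\cdot))$ satisfies
\begin{equation}\label{eq:box}
 x\cdot\nabla_xq-y\cdot\nabla_yq\leq0,\qquad\text{and}\quad
 \nabla q=0\ \text{ if }|x|,|y|<r.
\end{equation}
The constant $C(c_0)$ does not depend on $b$ or $v$.
\end{proposition}

The linking used below is that of Rabinowitz's saddle point theorem
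\cite{Rabinowitz}. The constraint may be degenerate, so the multiplier is
not automatically bounded. We bound it by a deformation of the type used
for Morse index estimates in \cite{LS,FG}.

\subsection{The penalized functional}

Choose smooth functions $\varrho_0,\psi$ on $[0,\infty)$ as follows. The
function $\varrho_0\leq2r$ is nondecreasing, equals the identity on
$[0,r]$, and is constant on $[2r,\infty)$. The function $\psi$ vanishes
on $[0,r]$, with $0<\psi'\leq1$ on $(r,\infty)$ and $\psi'=1$ on
$[2r,\infty)$. For $w=(w_1,w_2)\in\R^k\times\R^k$ put
\[
 z(w)=\varrho_0(|w_1|)\frac{w_1}{|w_1|}+i\varrho_0(|w_2|)\frac{w_2}{|w_2|}\in Q.
\]
For an integer $n\geq2(b+3)$, define on $X\times\R^{2k}$
\begin{align*}
 \cF_n(\phi,w)&=E(\phi)+\frac n2\|v(z(w))-\cP(\phi)\|^2
   +\psi(|w_1|)-\psi(|w_2|),\\
 j(\phi,w)&=n\bigl(v(z(w))-\cP(\phi)\bigr).
\end{align*}
Where $|w_i|\geq2r$, the radial derivative of $\cF_n$ in $w_i$ is $\pm1$.
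By \eqref{eq:first}, the negative $L^2$ gradient flow is
\begin{equation}\label{eq:flow}
 \partial_t\phi=\tau(\phi)+K(\phi)Jd\phi(j^\sharp),\qquad
 \dot w=-\nabla_w\cF_n.
\end{equation}

A harmonic map $S^2\to N$ is holomorphic or antiholomorphic, hence
constant. We combine this with two standard results. First, a harmonic
map $\R^2\to N$ of finite energy extends to $S^2$ \cite{SU}. Second, a
sequence of maps $M\to N$ with bounded energy and $L^2$-bounded tension
subconverges weakly in $W^{2,2}_{\mathrm{loc}}$ outside a finite set, at
each point of which a nonconstant harmonic sphere separates \cite{DT}.
For our target this set is empty. The next lemma follows Struwe's
analysis \cite{Struwe} of the harmonic map flow.

\begin{lemma}[The gradient flow]\label{lem:flow}
For all initial data in $X\times\R^{2k}$, the system \eqref{eq:flow} has a
solution on $[0,\infty)$. It is smooth for $t>0$, depends continuously on
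the data, and satisfies
$\frac d{dt}\cF_n=-\|\partial_t\phi\|_2^2-|\dot w|^2$.
\end{lemma}

\begin{proof}
Embed $N$ isometrically in Euclidean space. Then \eqref{eq:flow} is a
semilinear heat equation coupled to an ordinary differential equation.
By \eqref{eq:continuity}, its nonlinearity is locally Lipschitz from
$C^1\times\R^{2k}$ to $C^0\times\R^{2k}$. As for the harmonic map flow,
the contraction principle gives a local solution with the stated
properties, which continues as long as $w$ and $\|d\phi\|_\infty$ stay
bounded.

Suppose that the maximal time $T$ is finite. Since $|w_i|$ changes at unit
speed where $|w_i|\geq2r$, the variable $w$ is bounded on $[0,T)$. As
$\cF_n$ decreases, $E$ and $j$ are bounded and
$\int_0^T\|\partial_t\phi\|_2^2\,dt<\infty$. Choose $t_i\uparrow T$ and
$x_i\in M$ with
\[
 R_i=|d\phi|(x_i,t_i)=\max_{M\times[0,t_i]}|d\phi|\longrightarrow\infty,
\]
and rescale parabolically by $R_i$ about $(x_i,t_i)$. The coefficient of
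the first-order term becomes $O(R_i^{-1})$. The integral of
$|\partial_t\phi|^2$ is scale invariant and tends to zero on the rescaled
time interval $[-1,0]$. By parabolic estimates, the rescaled maps and
their differentials subconverge locally uniformly to a time-independent
harmonic map $\R^2\to N$. It has finite energy and gradient of norm one
at the origin, which is impossible.
\end{proof}

\subsection{Instability at large multipliers}

\begin{lemma}[Negative directions]\label{lem:unstable}
There are a normed space $\cT$ of dimension $2\gamma+k+2$ and a number
$j_*\leq C(c_0)\sqrt b$ with the following property. Let $\phi\in X$
satisfy $E(\phi)\leq b+3$ and $\int_M\Theta(\phi)\geq c_0$, and let
$\|j\|\geq j_*$. Then there are $C^1$ fields $W_a$ along $\phi$, linear in
$a\in\cT$ and continuous in $(\phi,j)$, such that for $\|a\|=1$
\[
 |W_a|\leq1,\qquad\|\nabla W_a\|_2\leq C(c_0)\sqrt b,\qquad
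 \frac{d^2}{dt^2}\Big|_{t=0}\bigl(E-(j,\cP)\bigr)(\exp_\phi tW_a)\leq-1.
\]
\end{lemma}

\begin{proof}
Choose a coordinate disk $U$ and $\chi\in C_c^\infty(U)$ such that
$\{\chi=0\}\subset M$ has area at most $c_0/8$. Let $\cT$ consist of the
products of $\chi$ with the elements of a space of real polynomials of the
required dimension, with the supremum norm. Let $f$ be the primitive of
$j/\|j\|$ on $U$ that vanishes at a fixed point. For $\lambda\geq1$ put
\[
 W_a=a\bigl(\cos(\lambda f)\,V-\sin(\lambda f)\,KJV\bigr),
\]
with $V$ and $K$ evaluated along $\phi$. For $\|a\|=1$ we have
$|W_a|\leq1$, $\|\nabla W_a\|_2\leq C(\lambda+\sqrt b)$, and
\[
 \sigma(\nabla_{j^\sharp}W_a,W_a)
 =\lambda\|j\|\,a^2|df|^2\,\Theta(\phi)+O\bigl(\|j\|(1+|d\phi|)\bigr).
\]
Since $\Theta\leq1$, the set where
$\Theta(\phi)\geq c_0/(2\operatorname{Area}M)$ has area at least $c_0/2$.
The function $a^2|df|^2$ is positive almost everywhere on $\{\chi\neq0\}$.
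By compactness of the unit spheres of $\cT$ and $\cH$, it exceeds a fixed
positive constant outside a set of area $c_0/4$. Hence
$\int_Ma^2|df|^2\Theta(\phi)\geq c_1$, where $c_1>0$ depends only on
$c_0$. By \eqref{eq:second} and \eqref{eq:taylor}, the second derivative
is at most
\[
 C(\lambda^2+b)-\|j\|\bigl(c_1\lambda-C\sqrt b\bigr).
\]
Take $\lambda$ to be a large multiple of $\sqrt b$, and then $j_*$ a
larger multiple of $\sqrt b$.
\end{proof}

\subsection{The min--max argument}

\begin{proof}[Proof of Proposition~\ref{prop:saddle}]
\emph{The level.}
Let $\mathbb D$ be the closed unit ball of $\R^k$. Consider the continuous
families $\Upsilon:\mathbb D\to X\times\R^{2k}$ such that $\cF_n<0$ on
$\Upsilon(\partial\mathbb D)$ and $w_2\circ\Upsilon|_{\partial\mathbb D}$
is homotopic to the inclusion in $\R^k\setminus\{0\}$. For $k=0$ these are
just points. Since $\cF_n\geq0$ where $w_2=0$, this class is preserved by
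the flow. Put
\[
 c_n=\inf_\Upsilon\max\cF_n\circ\Upsilon.
\]
Every family meets $\{w_2=0\}$ by Brouwer's theorem, so $c_n\geq0$. If
$\psi(R)>b$, the family $\xi\mapsto(\phi^{z(w)},w)$ with $w=(0,R\xi)$ shows
that $c_n\leq b$.

\emph{Removing large multipliers.}
Fix $n$. In this step and the next, $C_n$ may depend on $n,b,v,c_0$, but
not on the family. Take $\Upsilon$ with
$\max\cF_n\circ\Upsilon\leq c_n+\eps$, where $\eps\leq\frac18$ is chosen
below. Let
\[
 Z=\{\xi\in\mathbb D:\ \|j\|\geq j_*,\ |w_2|\leq2\}.
\]
On $Z$ we have $E+\frac n2\|v-\cP\|^2\leq b+3$. Thus $\|j\|\leq C_n$ there,
and by (ii) Lemma~\ref{lem:unstable} applies.

The maps $a\mapsto(dE(W_a),d\cP(W_a))$ form a continuous family of linear
maps $\cT\to\R^{2\gamma+1}$ over $Z$. Extend it to $\mathbb D$. The
nonsurjective linear maps have codimension $k+2$, so the family is a
uniform limit of families of surjective maps. The kernels of such a family
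form a vector bundle of positive rank over the ball, which has a unit
section. For any $\eps'\in(0,1)$ we thus obtain a continuous unit vector
$a(\xi)$ with
\[
 |dE(W_{a(\xi)})|+\|d\cP(W_{a(\xi)})\|\leq\eps'\qquad(\xi\in Z).
\]

Let $\chi:\mathbb D\to[0,1]$ be continuous, vanish outside $Z$, and equal
one where $\|j\|\geq j_*+1$ and $|w_2|\leq1$. Replace $\phi$ by
$\phi'=\exp_\phi(s\chi W_a)$ and keep $w$ fixed. With $j=j(\phi,w)$,
\begin{align*}
 \cF_n(\phi',w)-\cF_n(\phi,w)
 &=\bigl(E-(j,\cP)\bigr)\Big|_\phi^{\phi'}
   +\frac n2\|\cP(\phi')-\cP(\phi)\|^2\\
 &\leq C_n\eps'-\tfrac12(s\chi)^2+C_n(s\chi)^3
\end{align*}
by Lemma~\ref{lem:unstable} and \eqref{eq:taylor}. Fix $s>0$,
independently of $\Upsilon$, so small that $C_ns\leq\frac14$ and $j$
changes by at most one. Require $\eps<s^2/8$. Finally choose $\eps'$ so
that $C_n\eps'<\eps$ and $\cF_n$ remains negative on the boundary.
The new family has $\cF_n\leq c_n+2\eps$ everywhere, and $\cF_n<c_n$ where
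$\chi=1$. Hence on the new family
\begin{equation}\label{eq:top}
 \cF_n\geq c_n\ \text{ and }\ |w_2|\leq1\quad\Longrightarrow\quad
 \|j\|\leq j_*+2.
\end{equation}

\emph{An almost critical point.}
Apply the flow to the new family for unit time. Some trajectory still has
$\cF_n\geq c_n$ at time one. Along it,
\[
 \int_0^1\bigl(\|\partial_t\phi\|_2^2+|\dot w|^2\bigr)\,dt\leq2\eps.
\]
Choose $t_0\in(0,1]$ at which the integrand is at most $2\eps$. As
$|\dot w(t_0)|<1$, we have $|w_i(t_0)|\leq2r$. Therefore $|w_2|\leq1$ and
$E\leq b+3$ along the whole trajectory, and \eqref{eq:top} applies at
$t=0$. By \eqref{eq:first}, $j$ changes by at most $C_n\sqrt\eps$ along
the trajectory. Taking $\eps$ small, we obtain at time $t_0$ a smooth map
$\phi_n$ and a point $w^n$, with $|w^n_i|\leq2r$ and
$j_n=j(\phi_n,w^n)$, such that
\begin{gather*}
 E(\phi_n)\leq b+3,\qquad\|j_n\|\leq j_*+3,\\
 \|\tau(\phi_n)+KJd\phi_n(j_n^\sharp)\|_2
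 +|\nabla_w\cF_n(\phi_n,w^n)|\leq\frac1n.
\end{gather*}

\emph{The limit.}
The tension fields are bounded in $L^2$. Along a subsequence,
$\phi_n\to\phi$ weakly in $W^{2,2}$, hence uniformly and in $W^{1,2}$.
We may also assume $w^n\to w$ and $j_n\to j$. The limit belongs to $\ff$
and solves \eqref{eq:multiplier}, so it is smooth by elliptic regularity.
Since $v(z(w^n))-\cP(\phi_n)=j_n/n\to0$, \eqref{eq:continuity} gives
$\cP(\phi)=v(z)$ with $z=z(w)$.

The point $w$ is critical for $q(z(w))+\psi(|w_1|)-\psi(|w_2|)$. If
$|w_1|\leq r$, this gives $\nabla_xq=0$. If $|w_1|>r$, then $|x|\geq r$,
and the radial derivative gives
\[
 \varrho_0'(|w_1|)\frac x{|x|}\cdot\nabla_xq=-\psi'(|w_1|)<0.
\]
The same holds for $y$ with the opposite sign. This proves \eqref{eq:box}.
\end{proof}

\section{The multiplier at large energy}\label{sec:multiplier}

\begin{proposition}[Limit of the multipliers]\label{prop:limit}
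Assume \eqref{eq:C}. Let $\phi_m$ be an optimal sequence of smooth
solutions of \eqref{eq:multiplier}, with multipliers $j_m$ such that
$j_m/m\to j_\infty$. Then
\[
 j_\infty=\mu^{-2}\beta+\theta\,{*\beta}\qquad\text{for some }\theta\in\R.
\]
In particular, an optimal sequence contains only finitely many harmonic
maps.
\end{proposition}

\begin{proof}
Put $\zeta=j_\infty-\mu^{-2}\beta$.

\emph{A second equation.}
By \eqref{eq:lower}, the functional $G_m=E-m\mu^{-2}(\beta,\cP)$ is at
least $-m^2/2\mu^2-Cm$ on $X$. By optimality,
$G_m(\phi_m)\leq\inf_XG_m+o(m^2)$. Let $W_m$ be uniformly bounded fields
along $\phi_m$ with $\|\nabla W_m\|_2=O(m)$. By \eqref{eq:taylor},
\[
 0\leq o(m^2)+t\,dG_m(W_m)+Cm^2t^2\qquad(|t|\leq1),
\]
so $dG_m(W_m)=o(m^2)$. On the other hand,
$dG_m=(j_m-m\mu^{-2}\beta,d\cP)$ at $\phi_m$, and
$\|d\cP(W_m)\|=O(m)$. With \eqref{eq:first} we obtain
\begin{equation}\label{eq:test}
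 \int_MKh(Jd\phi_m(\zeta^\sharp),W_m)=o(m).
\end{equation}

\emph{The test field.}
Regard $\phi_m$ as a map into Euclidean space. Its equation gives
$\|\Delta\phi_m\|_1\leq Cm^2$. Fix $s\in(0,1)$, put $t=s^2/m^2$, and let
\[
 v_m=\frac1m\,d\phi_m(\zeta^\sharp),\qquad
 \tilde v_m=\frac1m\,d(e^{t\Delta}\phi_m)(\zeta^\sharp).
\]
We use the heat semigroup bounds
\[
 \|de^{t\Delta}f\|_1\leq Ct^{-1/2}\|f\|_1,\qquad
 \|\nabla de^{t\Delta}f\|_2\leq Ct^{-1/2}\|df\|_2\qquad(0<t\leq1).
\]
Apply the first to
$e^{t\Delta}\phi_m-\phi_m=\int_0^te^{t'\Delta}\Delta\phi_m\,dt'$ and the
second to $\phi_m$. This gives
\[
 \|v_m-\tilde v_m\|_1\leq Cs,\qquad\|d\tilde v_m\|_2\leq Cm/s.
\]
The map $\Xi(v)=v/\sqrt{1+|v|^2}$ is bounded by one and $1$-Lipschitz, so
$\|\Xi(v_m)-\Xi(\tilde v_m)\|_2^2\leq Cs$. Let $\Pi$ be the projection onto
the tangent plane of $N$, and use $W_m=KJ\Pi\,\Xi(\tilde v_m)$ in
\eqref{eq:test}. We get $\int_MK(\phi_m)^2\,v_m\cdot\Xi(\tilde v_m)\to0$.
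Since $v_m$ is bounded in $L^2$,
\[
 \limsup_{m\to\infty}\int_MK(\phi_m)^2\frac{|v_m|^2}{\sqrt{1+|v_m|^2}}
 \leq C\sqrt s.
\]
As $s$ is arbitrary, the integral tends to zero.

\emph{Conclusion.}
By \eqref{eq:rankone}, $|v_m|\to|\langle\zeta,\beta\rangle|/\mu$ in $L^2$.
If $\zeta\notin\R\,{*\beta}$, this limit is positive almost everywhere by
\eqref{eq:dichotomy}. Then $K(\phi_m)\to0$ in measure, contradicting the
last assertion of Lemma~\ref{lem:optimal}. Finally, a harmonic map solves
\eqref{eq:multiplier} with $j=0$, whereas $j_\infty\neq0$.
\end{proof}

\section{Coupled solutions}\label{sec:existence}

\subsection{Sources of arbitrary genus}

Call a line $\R\nu$, with $0\neq\nu\in\Lambda$, \emph{special} if the loops
on which $\nu$ has period zero are exactly those that $\ff$ sends to
contractible loops. There is at most one special line.

\begin{lemma}[Solutions of rank one]\label{lem:rank}
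Suppose that $\ff$ is not null-homotopic. Let $\phi\in\ff$ be a smooth
nonharmonic solution of \eqref{eq:multiplier} with $\phi^*\sigma\equiv0$.
Then there is a special line $\R\nu$, and $d\phi((*\nu)^\sharp)\equiv0$.
\end{lemma}

\begin{proof}
Since $\phi^*\sigma=0$, the tension field is orthogonal to the image of
$d\phi$. Hence the Hopf differential $\cQ$, the $(2,0)$ part of $\phi^*h$,
is holomorphic. Near a point where $\tau(\phi)\neq0$, the map has rank one
and $K(\phi)\neq0$. There $\phi=c\circ f$, with $df\neq0$ and $c$ of unit
speed and geodesic curvature $\kappa$. Equation \eqref{eq:multiplier}
becomes
\[
 \Delta f=0,\qquad\kappa(f)|df|^2=-K(c(f))\langle j,df\rangle.
\]
Let $F$ be holomorphic with real part $f$. The harmonic function
$\Rea(\alpha_j/dF)$ depends only on $f$, so $\alpha_j/dF=a+a'F$ for
constants $a,a'$. Since $4\cQ=dF^2$, the meromorphic function
$\alpha_j^2/4\cQ$ has differential $2a'\alpha_j$. This holds locally, hence
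on $M$, and forces $a'=0$.

Thus $df$ extends to the harmonic form $\nu=\Rea(\alpha_j/a)$. Extend $f$
to the universal cover of $M$, and extend $c$ to $\R$ as a solution of
$\kappa=-\Rea(a)K$. Then $c\circ f$ solves \eqref{eq:multiplier}, and it
equals the lift of $\phi$ by unique continuation \cite{Aronszajn}. Every
period of $\nu$ is therefore a period of $c$. So the periods of $\nu$ are
discrete, and $\phi$ factors through the circle-valued map defined by
$\nu$. Since $\ff$ is nontrivial and $\pi_1(N)$ is torsion free, $\R\nu$ is
special.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Orient $N$ so that $\deg(\ff)\chi(N)\leq0$. By \eqref{eq:degree},
$k=\deg(S\otimes L_{\phi_0})$ lies between $0$ and $\gamma-1$.

\emph{The saddle.}
The canonical system has no base points, so a general holomorphic
one-form has only simple zeros. Choose $\beta\in\cH$ of norm one, not on
the special line, such that $\alpha_\beta$ has only simple zeros. Select
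$k$ of them, $p_1,\dots,p_k$, with disjoint coordinate disks in which
$2\pi i\,\alpha_\beta=d(z_l^2)$. For small $r$ and $z\in Q$, let $D(z)$ be
the sum of the points with coordinates $z_1,\dots,z_k$. By \eqref{eq:abel}
there is a smooth map $u:Q\to\cH$ with
\begin{gather}
 S\otimes L_{\phi_0}\otimes F_{u(z)}\cong\cO(D(z)),\label{eq:u}\\
 (u(z)-u(0),\zeta)=\Rea\sum_{l=1}^k\int_0^{z_l}2\pi i\,\alpha_\zeta.
 \label{eq:du}
\end{gather}
In particular,
\begin{equation}\label{eq:quadratic}
 (u(z)-u(0),\beta)=|x|^2-|y|^2,\qquad(u(z)-u(0),*\beta)=2x\cdot y.
\end{equation}

\emph{Solutions in the box.}
Choose $\ell_m\in\Lambda$ with $\ell_m=m\beta+O(1)$ and put
$v_m=\ell_m+u$. Apply Lemma~\ref{lem:section} with $\eps$ tending to zero
sufficiently slowly. Then hypothesis (i) of Proposition~\ref{prop:saddle}
holds for $v_m$, with
\[
 b_m=(1+o(1))\frac{m^2}{2\mu^2}.
\]
Any sequence with $E\leq b_m+3$ and $\dist(\cP,v_m(Q))\leq1$ is optimal.
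By Lemma~\ref{lem:optimal}, hypothesis (ii) holds for large $m$, with $c_0$
independent of $m$. We obtain an optimal sequence of smooth solutions
$\phi_m$ of \eqref{eq:multiplier}, with $\|j_m\|\leq Cm$, and points
$z^m\in Q$ satisfying \eqref{eq:box}. By \eqref{eq:bundle} and
\eqref{eq:u},
\[
 S\otimes L_{\phi_m}\cong\cO(D(z^m)).
\]

\emph{The solutions are interior.}
Pass to a subsequence with $z^m\to x+iy$ and $j_m/m\to j_\infty$. By
Proposition~\ref{prop:limit}, $j_\infty=\mu^{-2}\beta+\theta\,{*\beta}$.
Divide the inequality in \eqref{eq:box} by $m$ and pass to the limit.
By \eqref{eq:quadratic} the terms in $\theta$ cancel, leaving
\[
 2\mu^{-2}\bigl(|x|^2+|y|^2\bigr)\leq0.
\]
Thus $z^m\to0$. For large $m$, \eqref{eq:box} shows that $z^m$ is a critical
point of $(j_m,u(\cdot))$. By \eqref{eq:du}, this means that
$\alpha_{j_m}$ vanishes at the $k$ distinct points of $D(z^m)$. Also
$\alpha_{j_m}/m\to(\mu^{-2}-i\theta)\alpha_\beta$, so the zeros of
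$\alpha_{j_m}$ are simple. Proposition~\ref{prop:spinor} gives a spinor
$\Psi_m$ without zeros such that $(\phi_m,\Psi_m)$ is Dirac-harmonic.

\emph{Coupling, energy, and rank.}
By Proposition~\ref{prop:limit}, $\phi_m$ is not harmonic for large $m$.
By \eqref{eq:lower}, $E(\phi_m)\to\infty$. Suppose that $\ff$ is nontrivial
and that $\phi_m^*\sigma\equiv0$ for infinitely many $m$.
Lemma~\ref{lem:rank} and \eqref{eq:rankone} give
$\langle*\nu,\beta\rangle\equiv0$, where $\R\nu$ is the special line.
Then $\beta\in\R\nu$ by \eqref{eq:dichotomy}, contrary to its choice.
So $\phi_m^*\sigma\not\equiv0$ for large $m$, which is the rank assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
If $K\equiv0$, then $\cR=0$. If $\gamma=0$ or
$|\deg(\ff)\chi(N)|>\gamma-1$, every Dirac-harmonic map in $\ff$ is
harmonic by \cite[Theorem~5.1]{Yang}. In all other cases
Theorem~\ref{thm:main} applies.
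\end{proof}

\subsection{Extremal degree}

We no longer assume \eqref{eq:C}. Two lemmas take its place.

\begin{lemma}[Maps of nonzero degree]\label{lem:degree}
If $\deg\ff\neq0$, then for each $b$ the integral $\int_M\Theta(\phi)$ is
bounded below by a positive constant on $\{\phi\in X:E(\phi)\leq b\}$.
\end{lemma}

\begin{proof}
Otherwise, a sequence in this set converges weakly in $W^{1,2}$ to a map
$\phi$ with $\Theta(\phi)=0$ almost everywhere. By \cite{SchU}, there are
smooth maps $\phi'_i:M\to N$ converging to $\phi$ strongly in $W^{1,2}$.
Lipschitz maps of bounded energy that are sufficiently close in $L^2$ are
homotopic on the one-skeleton \cite{White}. Since $N$ is aspherical,
$\phi'_i\in\ff$ for large $i$. Hence
\[
 0\neq\deg(\ff)\int_N\Theta\,dA_h=\int_M(\phi'_i)^*(\Theta\,dA_h)
 \longrightarrow\int_M\phi^*(\Theta\,dA_h)=0,
\]
a contradiction.
\end{proof}

\begin{lemma}[Divisors of the spin bundle]\label{lem:algebra}
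Let $\gamma\geq2$ and suppose that $(M,S)$ is not exceptional. Then there
is a holomorphic one-form $\alpha\neq0$ such that no effective divisor $D$
with $\cO(D)\cong S$ satisfies $D\leq\operatorname{div}(\alpha^2)$.
\end{lemma}

\begin{proof}
Suppose not. On a small ball of forms $\alpha$ with simple zeros, the
zeros $p_1,\dots,p_{2\gamma-2}$ depend holomorphically on $\alpha$. The
ball is covered by the finitely many closed sets on which
$\cO(\sum n_lp_l)\cong S$, where $n_l\in\{0,1,2\}$ and
$\sum n_l=\gamma-1$. One of these sets has an interior point $\alpha$.
Differentiate \eqref{eq:abel} there in the direction $\alpha_1$. This gives
\[
 \sum_ln_l\Res_{p_l}\frac{\alpha_1\alpha_2}\alpha=0
 \qquad\text{for all }\alpha_1,\alpha_2\in H^0(\Omega).
\]

If $M$ is not hyperelliptic, the products $\alpha_1\alpha_2$ span
$H^0(\Omega^2)$ by Max Noether's theorem. The quotients then span all
differentials with at most simple poles at the $p_l$, and their residues
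are subject only to having sum zero. So all $n_l$ are equal, which is
incompatible with $\sum n_l=\gamma-1$.

If $M$ is hyperelliptic, choose a model $y^2=P(x)$ in which
$\alpha=a(x)\,dx/y$ with $\deg a=\gamma-1$. The $p_l$ form conjugate pairs
over the roots of $a$. The quotients span the forms $a_1(x)\,dx/(a(x)y)$
with $\deg a_1\leq2\gamma-2$. Let $a_1$ vanish at all roots of $a$ but one.
The two remaining residues are opposite and nonzero, so $n_l$ takes the
same value at conjugate points. Hence $(M,S)$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Orient $N$ as before, so that $k=0$. Choose $\beta$ of norm one such that
$\alpha_\beta$ is as in Lemma~\ref{lem:algebra}. Define $v_m$ and $b_m$ as
in the proof of Theorem~\ref{thm:main}; now $Q$ is a point and $D=0$.
By Lemma~\ref{lem:degree}, Proposition~\ref{prop:saddle} applies for each
large $m$, with $c_0$ depending on $m$. We obtain an optimal sequence of
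smooth solutions $\phi_m$ of \eqref{eq:multiplier} with
$S\otimes L_{\phi_m}$ trivial. Proposition~\ref{prop:spinor} supplies
spinors without zeros, and $E(\phi_m)\to\infty$ by \eqref{eq:lower}. The
rank assertion follows from
$\int_M\phi_m^*(K\sigma)=\deg(\ff)\int_NK^2\,dA_h\neq0$.

Suppose that infinitely many $\phi_m$ are harmonic. For these maps,
$\partial\phi_m$ is a holomorphic section of
$\Omega\otimes L_{\phi_m}\cong S$, and $\overline{\bar\partial\phi_m}$ is a
holomorphic section of $\Omega\otimes L_{\phi_m}^{-1}$. Their product is a
fixed multiple of the Hopf differential $\cQ_m$. By \eqref{eq:rankone},
\[
 \frac{4\mu^2}{m^2}\cQ_m\longrightarrow\alpha_\beta^2
\]
in the finite-dimensional space $H^0(\Omega^2)$. Thus, for large $m$, the
divisor $D_m$ of $\partial\phi_m$ is defined and satisfies
$\cO(D_m)\cong S$ and $D_m\leq\operatorname{div}\cQ_m$. A subsequential
limit $D$ has $\cO(D)\cong S$ and
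$D\leq\operatorname{div}(\alpha_\beta^2)$. This contradicts the choice of
$\beta$, so the solutions are coupled for all large $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ammann}
B.~Ammann, \emph{Are all Dirac-harmonic maps uncoupled?},
arXiv:2209.03074.

\bibitem{AG}
B.~Ammann and N.~Ginoux, \emph{Dirac-harmonic maps from index theory},
Calc. Var. Partial Differential Equations \textbf{47} (2013), 739--762.

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, and J.~Harris,
\emph{Geometry of Algebraic Curves}, vol.~I, Springer, New York, 1985.

\bibitem{Aronszajn}
N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic
partial differential equations or inequalities of second order},
J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{Bekesi}
B.~M.~B\'ek\'esi, \emph{A note on coupled Dirac-harmonic maps},
arXiv:2610.10330.

\bibitem{CJLW}
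Q.~Chen, J.~Jost, J.~Li, and G.~Wang, \emph{Dirac-harmonic maps},
Math. Z. \textbf{254} (2006), 409--432.

\bibitem{CJSZ}
Q.~Chen, J.~Jost, L.~Sun, and M.~Zhu,
\emph{Dirac-harmonic maps between Riemann surfaces},
Asian J. Math. \textbf{23} (2019), 107--126.

\bibitem{CMP}
G.~Contreras, L.~Macarini, and G.~P.~Paternain,
\emph{Periodic orbits for exact magnetic flows on surfaces},
Int. Math. Res. Not. (2004), no.~8, 361--387.

\bibitem{DT}
W.~Ding and G.~Tian, \emph{Energy identity for a class of approximate
harmonic maps from surfaces}, Comm. Anal. Geom. \textbf{3} (1995), 543--554.

\bibitem{FG}
G.~Fang and N.~Ghoussoub, \emph{Morse-type information on Palais--Smale
sequences obtained by min-max principles},
Comm. Pure Appl. Math. \textbf{47} (1994), 1595--1653.

\bibitem{Hitchin}
N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem{JZcurves}
J.~Jost and J.~Zhu, \emph{Coupled Dirac-harmonic maps from closed spin
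tori}, arXiv:2610.09754.

\bibitem{JZ}
J.~Jost and J.~Zhu, \emph{A complete existence criterion for coupled
Dirac-harmonic maps from tori to surfaces}, arXiv:2611.38279.

\bibitem{LS}
A.~C.~Lazer and S.~Solimini, \emph{Nontrivial solutions of operator
equations and Morse indices of critical points of min-max type},
Nonlinear Anal. \textbf{12} (1988), 761--775.

\bibitem{Rabinowitz}
P.~H.~Rabinowitz, \emph{Minimax Methods in Critical Point Theory with
Applications to Differential Equations}, CBMS Regional Conference Series,
vol.~65, American Mathematical Society, Providence, RI, 1986.

\bibitem{SU}
J.~Sacks and K.~Uhlenbeck, \emph{The existence of minimal immersions of
$2$-spheres}, Ann. of Math. (2) \textbf{113} (1981), 1--24.

\bibitem{SchU}
R.~Schoen and K.~Uhlenbeck, \emph{Boundary regularity and the Dirichlet
problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983),
253--268.

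\bibitem{Struwe}
M.~Struwe, \emph{On the evolution of harmonic mappings of Riemannian
surfaces}, Comment. Math. Helv. \textbf{60} (1985), 558--581.

\bibitem{Taimanov}
I.~A.~Taimanov, \emph{Closed extremals on two-dimensional manifolds},
Russian Math. Surveys \textbf{47} (1992), no.~2, 163--211.

\bibitem{White}
B.~White, \emph{Homotopy classes in Sobolev spaces and the existence of
energy minimizing maps}, Acta Math. \textbf{160} (1988), 1--17.

\bibitem{Yang}
L.~Yang, \emph{A structure theorem of Dirac-harmonic maps between spheres},
Calc. Var. Partial Differential Equations \textbf{35} (2009), 409--420;
arXiv:0806.3803.

\end{thebibliography}
\end{document}
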